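# Ideal Masks by Counting: A Short Proof of the Optimality of Singer Masks in Half-Duplex ISAC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masked modulation (MASM) lets a half-duplex integrated sensing and communication (ISAC) system operate at a large duty cycle. Its central optimality result, due to Xiong, Mu, Li, Lops and Zhang, states that Singer masks have no mainlobe fluctuation and attain the lower bound on the peak expected sidelobe level. We give a shorter, self-contained proof. A double count shows that any mask attains the bound if its echoes overlap no more than independent echoes would. For Singer masks, each overlap is the solution set of three linear equations, and the criterion follows at once. The proof needs neither Fourier analysis nor fourth moments, and it also covers BPSK.

## I. Introduction

Integrated sensing and communication (ISAC) asks one waveform both to carry data and to locate targets. At long range, weak echoes are easily buried under leakage from the transmitter. A half-duplex system avoids the leakage by listening only while it is silent, but it then loses a delay-dependent part of each echo. The pattern of transmitting and listening slots thus becomes a design variable.

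On–off coding of pulse trains has been used in radar to reduce range ambiguity [1]. For signals carrying random data, Xiong *et al.* [2] introduced MASM, in which a periodic binary mask selects the transmitting slots. They proved that masks built from Singer's cyclic difference sets [3] are ideal for both mainlobe fluctuation and peak expected sidelobe level (PESL) [2, Prop. 7]. Liu *et al.* [4] later extended the analysis to moving targets, quoting this theorem from [2]. We know of no other proof of it.

The argument in [2, App. II] has four stages. It obtains the expected sidelobes from a case analysis of fourth moments. It computes their average from a Fourier factorisation and a trace. It finds their peak by subtracting the sizes of projective subspaces. Finally, it matches the peak to the average by evaluating

$$
\left\lceil \frac{q^{2n-1}-q^n}{q^{n+1}-2q+1}\right\rceil
$$

through two-sided polynomial inequalities.

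In this paper, we show that most of this computation can be avoided. Our contributions are:

- We give a sufficient condition for PESL-ideality that applies to every mask. It follows from one double count, and replaces both the Fourier calculation and the evaluation of the ceiling.
- We read the duty cycle, mainlobes and sidelobes of a Singer mask from a single linear system.
- We obtain the expected sidelobes without the zero pseudo-variance assumption of [2], so that real constellations are included.

The theorem, the use of hyperplanes, and the idea of rounding the average sidelobe up to an integer belong to [2]. Our tools are classical. The double count is the one behind the Johnson bound [5] and Corrádi's lemma [6], and deleting a hyperplane to obtain an affine space is standard in design theory [7]. No result from these works is assumed in the proofs.

Sec. II fixes the model. Sec. III treats the mainlobe, and Sec. IV treats the sidelobes and states the theorem. Sec. V gives examples, and Sec. VI concludes.

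*Notations:* $\mathbb Z_N$ denotes the integers modulo $N$, $\mathbb F_q$ the field with $q$ elements, and $k+\mathcal C$ the translate of $\mathcal C\subseteq\mathbb Z_N$ by $k$. The points and hyperplanes of $\mathbb{PG}(n,q)$ are the subspaces of $\mathbb F_q^{n+1}$ of dimension $1$ and $n$, respectively.

## II. System Model

### A. Transmit Signal Model

Let $N\ge3$. A mask is the $N$-periodic indicator $m(i)$ of a set $\mathcal C\subset\mathbb Z_N$ of size $K$, where $1\le K\le N-1$. Its duty cycle is $\rho=K/N$. In slot $i\in\mathbb Z$, the system sends $m(i)x_i$. The symbols $x_i$ are drawn independently from a common finite constellation, with

$$
\mathbb E\{x_i\}=0,\qquad \mathbb E\{|x_i|^2\}=1 .
$$

### B. Sensing Reception Processing Model

The receiver listens in the $N-K$ slots of each period that lie outside $\mathcal C$. Delay $0$ is therefore blind, and all delays $k,l$ below range over $1,\dots,N-1$. Correlating an echo of delay $k$ with a reference of delay $l$ gives

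$$
r_{k,l}=\sum_{i\in\mathcal W_l}\bigl(1-m(i)\bigr)\,m(i-k)\,m(i-l)\,x_{i-k}\,x_{i-l}^* , \tag{1}
$$

where $\mathcal W_l$ is any set of $N$ consecutive integers. This covers both the scalar formula of [2], which uses $\{0,\dots,N-1\}$, and its matrix formula, which uses $\{l,\dots,l+N-1\}$.

The slots in which the echo of delay $k$ is heard form the set

$$
\mathcal H_k=(k+\mathcal C)\setminus\mathcal C .
$$

The terms of (1) that survive the masks correspond one-to-one to the elements of $\mathcal H_k\cap\mathcal H_l$.

### C. Performance Metrics

We use the metrics of [2].

*1) Mainlobe fluctuation:* The averaged range glint intensity $\overline g$ is the variance of the mainlobe across delays,

$$
\overline g=\frac1{N-1}\sum_k r_{k,k}^2-\Bigl(\frac1{N-1}\sum_k r_{k,k}\Bigr)^2 .
$$

A mask is *mainlobe-fluctuation-ideal* if $\mathbb E\{\overline g\}=0$ for constant modulus constellations.

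*2) Sidelobe levels:* The average expected sidelobe level (AESL) and the PESL are the mean and the maximum of $\mathbb E\{|r_{k,l}|^2\}$ over the $(N-1)(N-2)$ ordered pairs with $k\ne l$. A mask is *PESL-ideal* if its PESL equals $\lceil A\rceil$, where

$$
A=\frac{(N-K)K(K-1)}{(N-1)(N-2)}=\frac{\rho(1-\rho)N^2(\rho N-1)}{(N-1)(N-2)} .
$$

We shall see in Corollary 1 that no mask has a smaller PESL.

## III. The Range Glint Effect

Under a constant modulus constellation, every surviving term of $r_{k,k}$ equals $1$, so $r_{k,k}=|\mathcal H_k|$. Hence **a mask is mainlobe-fluctuation-ideal exactly when all the $\mathcal H_k$ have the same size.**

This is all that the theorem requires. For completeness, Appendix II shows that such masks also minimise the fluctuation under other constellations.

## IV. Sidelobe Analysis

### A. Average Expected Sidelobe

Let us first express each expected sidelobe as a count. The same identity appears in [2, Prop. 5] and [4] under the additional assumption $\mathbb E\{x_i^2\}=0$.

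**Lemma 1 (Sidelobes are overlaps).** *For $k\neq l$, we have $\mathbb E\{|r_{k,l}|^2\}=|\mathcal H_k\cap\mathcal H_l|$.*

*Proof:* Put $y_i=x_{i-k}x_{i-l}^*$. By independence, $\mathbb E\{|y_i|^2\}=1$. For $i<j$, the largest symbol index in $y_iy_j^*$ is $j-\min(k,l)$, and it occurs only once, so $\mathbb E\{y_iy_j^*\}=0$. Thus (1) is a sum of $|\mathcal H_k\cap\mathcal H_l|$ orthonormal random variables. ∎

Next, we add up the overlaps slot by slot.

**Lemma 2 (Constant AESL).** *Every mask has $\mathrm{AESL}=A$.*

*Proof:* A slot $i\notin\mathcal C$ lies in $\mathcal H_k$ exactly when $k\in i-\mathcal C$, which is a set of $K$ nonzero residues. The slot therefore lies in $\mathcal H_k\cap\mathcal H_l$ for $K(K-1)$ ordered pairs with $k\neq l$. Summing over the $N-K$ listening slots gives

$$
\sum_{k\ne l}|\mathcal H_k\cap\mathcal H_l|=(N-K)K(K-1).
$$

Apply Lemma 1 and divide by $(N-1)(N-2)$. ∎

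### B. Peak Expected Sidelobe

Each listening slot hears a fraction $K/(N-1)$ of all echoes. If two echoes were heard independently with this probability, their mean overlap would be

$$
B=(N-K)\Bigl(\frac{K}{N-1}\Bigr)^2 .
$$

The key observation is that $B$ exceeds $A$ by less than one, whatever the parameters.

**Corollary 1 (Ideality criterion).** *Every mask has $\mathrm{PESL}\ge\lceil A\rceil$. Equality holds whenever $|\mathcal H_k\cap\mathcal H_l|\le B$ for all $k\ne l$.*

*Proof:* By Lemmas 1 and 2, the PESL is an integer no smaller than $A$. Replacing $N-2$ by $N-1$ in $A$, and using $K(N-K)\le N^2/4<(N-1)^2$, we obtain

$$
A\ \ge\ B-\frac{K(N-K)}{(N-1)^2}\ >\ B-1 .
$$

If all overlaps are at most $B$, then $A\le\mathrm{PESL}\le B<A+1$, and so $\mathrm{PESL}=\lceil A\rceil$. ∎

We can now state the theorem of [2]. Let $q$ be a prime power, $n\ge1$, and $N=(q^{n+1}-1)/(q-1)$. We call $\mathcal C$ a *Singer mask* if the points of $\mathbb{PG}(n,q)$ can be labelled by $\mathbb Z_N$ so that the $N$ translates of $\mathcal C$ are the $N$ hyperplanes. This is the hypothesis of [2, Prop. 7], namely that the cyclic shifts of the mask form a point–hyperplane incidence matrix.

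**Proposition 1 (Singer masks are ideal).** *Every Singer mask is both mainlobe-fluctuation-ideal and PESL-ideal, and its duty cycle is*

$$
\rho=\frac{q^n-1}{N(q-1)} .
$$

*Proof:* See Appendix I. ∎

**Remark 1 (Existence).** Singer's construction [3] supplies such a mask for every $(n,q)$. Let $\alpha$ be a primitive element of $\mathbb F_{q^{n+1}}$, and let $f$ be a nonzero $\mathbb F_q$-linear form on this field. Label the point spanned by $\alpha^i$ with $i\in\mathbb Z_N$, and put $\mathcal C=\{i:f(\alpha^i)=0\}$. Then $k+\mathcal C$ is the hyperplane $f(\alpha^{-k}v)=0$. These hyperplanes are distinct, since the forms for $k$ and $l$ are proportional only if $\alpha^{k-l}\in\mathbb F_q$, that is, only if $k\equiv l \pmod N$.

## V. Numerical Examples

Consider $N=7$ and $\mathcal C=\{0,1,3\}$. The listening slots are $2,4,5,6$, and the sets $\mathcal H_1,\dots,\mathcal H_6$ are

$$
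\{2,4\},\quad\{2,5\},\quad\{4,6\},\quad\{4,5\},\quad\{5,6\},\quad\{2,6\}.
$$

These are the six lines of the affine plane over $\mathbb F_2$. Every mainlobe equals $2$, and two distinct lines share at most $B=1$ point. The table lists further cases.

| Space | $N$ | $K$ | Mainlobe | $A$ | $B=\mathrm{PESL}$ |
|---|---|---|---|---|---|
| $\mathbb{PG}(2,2)$ | 7 | 3 | 2 | 0.800 | 1 |
| $\mathbb{PG}(2,3)$ | 13 | 4 | 3 | 0.818 | 1 |
| $\mathbb{PG}(3,3)$ | 40 | 13 | 9 | 2.842 | 3 |
| $\mathbb{PG}(5,2)$ | 63 | 31 | 16 | 7.869 | 8 |

The difference set property alone would not suffice for the sidelobe claim. A Gordon–Mills–Welch difference set with $N=63$ and $K=31$ is reported in [2] to have a PESL of $9$.

## VI. Conclusions

We have reduced the optimality of Singer masks to two counts. Counting the echoes in each listening slot shows that no mask has an average overlap as low as $B-1$. Counting the solutions of a linear system shows that a Singer mask has equal mainlobes and no overlap above $B$. The first count uses no geometry, so Corollary 1 may also serve to certify masks of other lengths and duty cycles.

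## Appendix I: Proof of Proposition 1

For each $k\in\mathbb Z_N$, choose a linear form $f_k$ on $\mathbb F_q^{n+1}$ that defines the hyperplane $k+\mathcal C$. The hyperplanes are distinct, so any two of these forms are linearly independent. Recall that $s$ linear equations with independent left-hand sides have $q^{n+1-s}$ solutions in $\mathbb F_q^{n+1}$.

Each point outside $\mathcal C$ has exactly one representative $v$ with $f_0(v)=1$. Hence $N-K=q^n$. This gives $K=(q^n-1)/(q-1)$, which is the stated duty cycle. It also gives $N-1=qK$, so that $B=q^{n-2}$.

With these representatives, $\mathcal H_k\cap\mathcal H_l$ is the solution set of

$$
f_0(v)=1,\qquad f_k(v)=0,\qquad f_l(v)=0 . \tag{2}
$$

If $k=l$, then (2) consists of two independent equations, and $|\mathcal H_k|=q^{n-1}$ for every $k\neq0$. By Sec. III, the mask is mainlobe-fluctuation-ideal.

If $k\ne l$, then either $f_0$ lies in the span of $f_k$ and $f_l$, and (2) has no solution, or the three forms are independent, and (2) has $q^{n-2}$ solutions. In both cases $|\mathcal H_k\cap\mathcal H_l|\le B$. By Corollary 1, the mask is PESL-ideal. ∎

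## Appendix II: Range Glint for General Constellations

This appendix is not used in the proof of Proposition 1. It recovers the value of $\mathbb E\{\overline g\}$ given in [2] for ideal masks. Following the matrix formula there, take $\mathcal W_l=\{l,\dots,l+N-1\}$. Regard $\mathcal C$ as a subset of $\{0,\dots,N-1\}$, and write $\mu_4=\mathbb E\{|x_i|^4\}$.

Then $r_{k,k}$ is the sum of $|x_j|^2$ over those $j\in\mathcal C$ with $j+k\notin\mathcal C$ modulo $N$. It has mean $|\mathcal H_k|$ and variance $(\mu_4-1)|\mathcal H_k|$. Each $j\in\mathcal C$ contributes for exactly $N-K$ delays, so

$$
\sum_k|\mathcal H_k|=K(N-K),\qquad \sum_k r_{k,k}=(N-K)\sum_{j\in\mathcal C}|x_j|^2 .
$$

Let $\sigma^2$ be the variance of $|\mathcal H_k|$ across delays. Writing each second moment in $\mathbb E\{\overline g\}$ as a squared mean plus a variance yields

$$
\begin{aligned}
\mathbb E\{\overline g\}&=\sigma^2+(\mu_4-1)\left[\frac{K(N-K)}{N-1}-\frac{K(N-K)^2}{(N-1)^2}\right]\\
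&=\sigma^2+(\mu_4-1)\,\frac{K(N-K)(K-1)}{(N-1)^2}.
\end{aligned}
$$

The last term depends on the mask only through $N$ and $K$. Singer masks have $\sigma^2=0$, and hence minimise $\mathbb E\{\overline g\}$ at their length and duty cycle for every constellation. ∎
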